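\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\prox}{\mathrm{prox}}
\DeclareMathOperator*{\argmin}{arg\,min}

\begin{document}

\title[Uniform continuity of proximal mappings]{A midpoint proof of the uniform continuity of proximal mappings with Young functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\v{c}\'ak and Kohlenbach proved that proximal mappings with Young functions on a uniformly convex Banach space are uniformly continuous on bounded sets, with an explicit modulus that does not depend on the step size $\lam\in(0,1]$. We give a short, self-contained proof of this theorem with the same modulus. It rests on a single inequality, obtained by comparing two proximal points with their midpoint, and uses neither subdifferentials nor the dual space. We also obtain, in a few lines, a simpler modulus of uniform convexity for a Young function of the norm.
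\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $f\colon X\to(-\infty,\infty]$ be proper, convex and lower semicontinuous. When $X$ is a Hilbert space, Moreau~\cite{moreau} showed that the minimizer of $f+\frac12\|x-\cdot\|^2$ is a $1$-Lipschitz function of~$x$. When $X$ is merely uniformly convex, this can fail even for metric projections onto closed convex sets. Such projections are nevertheless uniformly continuous on bounded sets; estimates can be found in Benyamini and Lindenstrauss \cite[Lemma 2.5]{bl} and in Penot \cite[Theorem 4.5]{penot}.

Ba\v{c}\'ak and Kohlenbach~\cite{bk} extended this to every $f$ and to a large class of regularization terms. By a \emph{Young function} we mean a continuous strictly convex $\Phi\colon[0,\infty)\to[0,\infty)$ for which $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. We write $\phi$ for its right derivative. The \emph{proximal mapping} with step size $\lam>0$ is
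\begin{equation}\label{eq:prox}
 \prox^\Phi_{\lam,f}(x):=\argmin_{y\in X}\left[f(y)+\frac1{\phi(\lam)}\Phi(\|x-y\|)\right],\qquad x\in X.
\end{equation}
Their main result \cite[Theorem 3.10]{bk} reads as follows. Closed balls are denoted by $B(z,r)$, and moduli of uniform convexity are defined in Section~\ref{sec:pre}.

\begin{thm}[Ba\v{c}\'ak, Kohlenbach]\label{thm:bk}
Suppose that $X$ is uniformly convex, $z\in X$ and $r>0$. There is $R>0$, independent of $\lam$, such that
\begin{equation}\label{eq:main}
 \|x-y\|<\min\left\{\frac\eps2,\frac{2}{\phi(R)}\delta_R\left(\frac\eps2\right)\right\}
 \implies
 \left\|\prox^\Phi_{\lam,f}(x)-\prox^\Phi_{\lam,f}(y)\right\|<\eps
\end{equation}
for all $\eps>0$, $x,y\in B(z,r)$ and $\lam\in(0,1]$. Here $\delta_R$ is a modulus of uniform convexity of $\Phi\circ\|\cdot\|$ on $B(0,R)$.
\end{thm}

The proof in~\cite{bk} passes through the dual space. Proximal points are first characterized by means of the subdifferential sum rule and Asplund's theorem on duality mappings~\cite{asplund}. The radius $R$ is derived from this characterization and from the monotonicity of $\lam\mapsto\|x-\prox^\Phi_{\lam,f}(x)\|$. An explicit $\delta_R$ comes from a quantitative version of a theorem of Z\u{a}linescu \cite[Theorem 4.1]{zal}, proved by a longer argument by contradiction involving three moduli for~$\Phi$. A second theorem of Z\u{a}linescu \cite[Theorem 2.2]{zal}, on the uniform monotonicity of subdifferentials, then gives~\eqref{eq:main}.

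In this note we prove Theorem~\ref{thm:bk}, with explicit $R$ and $\delta_R$, directly from the definitions. None of the results just listed is assumed. Put $u=x-\prox^\Phi_{\lam,f}(x)$ and $v=y-\prox^\Phi_{\lam,f}(y)$. If we test both minimization problems with the midpoint of the two minimizers, then $f$ cancels and we are left with
\begin{equation}\label{eq:key}
 \frac{\Phi(\|u\|)+\Phi(\|v\|)}2\le\Phi\left(\frac{\|u+v\|+\|x-y\|}2\right).
\end{equation}
Thus, if $x$ is close to $y$, the convexity inequality for $\Phi\circ\|\cdot\|$ at $u$ and $v$ is almost an equality, and so $u$ is close to~$v$. The same comparison, made with two step sizes, yields the radius~$R$. The modulus $\delta_R$ is obtained by applying the uniform convexity of $X$ once and that of $\Phi$ once.

Let us indicate the origin of these ideas and the closest related work. Comparison with a midpoint is the classical way to treat nearest points in uniformly convex spaces. Cancelling $f$ by testing two proximal problems on the segment between their solutions is a device from the theory of resolvents in CAT(0) spaces; see Jost~\cite{jost} and Mayer~\cite{mayer}. The reduction to an estimate for $\|u-v\|$ is taken from~\cite{bk}. For $\Phi(t)=t^2/2$, Sipo\c{s} has carried two of the ingredients of~\cite{bk} over to uniformly convex hyperbolic spaces. In \cite[Theorem 3.1]{sipos25} he adapts the construction of~$\delta_R$. In \cite[Section 4]{sipos26} he obtains the radius $R$ without the dual space, by differentiating along segments. We are not aware of an earlier proof of Theorem~\ref{thm:bk} itself other than the original one.

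\section{Preliminaries on moduli of uniform convexity}\label{sec:pre}

As in~\cite{bk}, moduli need be neither optimal nor monotone. The space $X$ is \emph{uniformly convex with modulus} $\delta_X\colon(0,2]\to(0,1]$ if
\[
 \left\|\frac{u+v}2\right\|\le1-\delta_X(\eps)
\]
whenever $\eps\in(0,2]$, $u,v\in B(0,1)$ and $\|u-v\|\ge\eps$. For a real-valued convex function $h$ on a convex set $C$, a \emph{modulus of uniform convexity} is any $\delta\colon(0,\infty)\to(0,\infty)$ such that
\[
 h\left(\frac{u+v}2\right)\le\frac{h(u)+h(v)}2-\delta(\eps)
\]
whenever $\eps>0$, $u,v\in C$ and $\|u-v\|\ge\eps$.

A Young function satisfies $\Phi(t)=\int_0^t\phi$, where $\phi$ is strictly increasing and is positive on $(0,\infty)$. Hence $\Phi(0)=0$, both $\Phi(t)$ and $\Phi(t)/t$ are strictly increasing, and $\Phi$ is $\phi(R)$-Lipschitz on $[0,R]$. Moreover, $\Phi$ has a modulus of uniform convexity on $[0,R]$, because the continuous function $\frac12\Phi(a)+\frac12\Phi(b)-\Phi(\frac{a+b}2)$ is positive on the compact set $\{(a,b)\in[0,R]^2: |a-b|\ge\eps\}$. We fix such a modulus and call it $\delta_{\Phi,R}$.

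\section{Results}

From now on $X$ is uniformly convex with modulus $\delta_X$, and $f$ and $\Phi$ are as in the Introduction. We begin with the modulus $\delta_R$. Its existence is due to Z\u{a}linescu \cite[Theorem 4.1]{zal}, and an explicit formula was given in \cite[Proposition 3.2]{bk}. Our first step, rescaling by the larger of two norms, is standard; compare \cite[Section 3]{sipos26}.

\begin{prop}\label{prop:modulus}
Let $R>0$, $\eps\in(0,2R]$ and $0<\sigma\le\frac\eps2\delta_X\left(\frac\eps R\right)$. If $u,v\in B(0,R)$ and $\|u-v\|\ge\eps$, then
\[
 \Phi\left(\left\|\frac{u+v}2\right\|\right)\le\frac{\Phi(\|u\|)+\Phi(\|v\|)}2-\delta_{\Phi,R}(\sigma).
\]
In particular,
\begin{equation}\label{eq:modulus}
 \delta_R(\eps):=\delta_{\Phi,R}\left(\frac\eps2\,\delta_X\left(\frac\eps R\right)\right),
\end{equation}
extended by arbitrary positive values for $\eps>2R$, is a modulus of uniform convexity of $\Phi\circ\|\cdot\|$ on $B(0,R)$.
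\end{prop}

\begin{proof}
We may assume $a:=\|u\|\ge\|v\|$, so that $\eps/2\le a\le R$. The vectors $u/a$ and $v/a$ lie in the unit ball and are at least $\eps/R$ apart. Hence
\[
 t:=\left\|\frac{u+v}2\right\|\le a-a\,\delta_X\left(\frac\eps R\right)\le a-\sigma.
\]
Put $b:=\min\{\|v\|,a-\sigma\}\ge0$. The last display and the triangle inequality $t\le\frac{a+\|v\|}2$ together give $t\le\frac{a+b}2$. Since $a-b\ge\sigma$,
\[
 \Phi(t)\le\Phi\left(\frac{a+b}2\right)\le\frac{\Phi(a)+\Phi(b)}2-\delta_{\Phi,R}(\sigma),
\]
and it remains to note that $\Phi(b)\le\Phi(\|v\|)$.
\end{proof}

For completeness we include the usual verification that~\eqref{eq:prox} makes sense.

\begin{prop}\label{prop:exist}
For all $x\in X$ and $\lam>0$, the function $h:=f+\Phi(\|x-\cdot\|)/\phi(\lam)$ has exactly one minimizer.
\end{prop}

\begin{proof}
Pick $w$ with $f(w)<\infty$. By lower semicontinuity $f\ge f(w)-1$ on some ball $B(w,\eta)$, so by convexity $f(y)\ge f(w)-1-\|y-w\|/\eta$ for all~$y$. As $\Phi$ is superlinear, $\inf h$ is finite and each minimizing sequence $(y_n)$ lies in some ball $B(x,R)$. If $\|y_n-y_k\|\ge\eps$, Proposition~\ref{prop:modulus} gives
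\[
 \inf h\le h\left(\frac{y_n+y_k}2\right)\le\frac{h(y_n)+h(y_k)}2-\frac{\delta_R(\eps)}{\phi(\lam)},
\]
which is impossible for large $n$ and $k$. Thus every minimizing sequence is Cauchy, and its limit is a minimizer by lower semicontinuity. A sequence alternating between two minimizers is minimizing, so they coincide.
\end{proof}

We abbreviate $\prox^\Phi_{\lam,f}(x)$ to $x_\lam$. The rest of the proof depends on the following lemma, which contains~\eqref{eq:key} as the case $\lam=\mu$.

\begin{lem}\label{lem:mid}
Let $x,y\in X$ and $\lam,\mu>0$, and put $u:=x-x_\lam$ and $v:=y-y_\mu$. If $2s\ge\|u+v\|+\|x-y\|$, then
\[
 \frac{\Phi(\|u\|)-\Phi(s)}{\phi(\lam)}\le\frac{\Phi(s)-\Phi(\|v\|)}{\phi(\mu)}.
\]
\end{lem}

\begin{proof}
Let $m:=\frac12(x_\lam+y_\mu)$, and note that $f$ is finite at $x_\lam$, $y_\mu$ and~$m$. The vectors $x-m$ and $y-m$ equal $\frac{u+v}2\pm\frac{x-y}2$, so both have norm at most~$s$. The minimality of $x_\lam$, the convexity of $f$ and the minimality of $y_\mu$ give, in this order,
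\[
 \frac{\Phi(\|u\|)-\Phi(s)}{\phi(\lam)}\le f(m)-f(x_\lam)\le f(y_\mu)-f(m)\le\frac{\Phi(s)-\Phi(\|v\|)}{\phi(\mu)}.\qedhere
\]
\end{proof}

Its first consequence is a radius that serves for all $\lam\in(0,1]$.

\begin{lem}\label{lem:radius}
Let $z\in X$, $r>0$ and $c:=r+\|z-z_1\|$. Choose $R>0$ so large that $\Phi(R)/R\ge\Phi(2c)/c$. Then
\begin{equation}\label{eq:radius}
 \|x-x_\lam\|\le R\qquad\text{for all }x\in B(z,r)\text{ and }\lam\in(0,1].
\end{equation}
\end{lem}

\begin{proof}
Put $a:=\|x-x_\lam\|$. Since $\Phi(R)/R>\Phi(c)/c$, we have $R>c$, so we may assume $a>c$. Apply Lemma~\ref{lem:mid} with $y=z$, $\mu=1$ and $s=\frac{a+c}2$. As $\phi(\lam)\le\phi(1)$ and $\Phi\ge0$, it gives $\Phi(a)\le2\Phi(s)$. Now $s$ is the convex combination $\frac{a-c}{2a}\cdot a+\frac12\cdot2c+\frac c{2a}\cdot0$, and therefore
\[
 \Phi(a)\le2\Phi(s)\le\left(1-\frac ca\right)\Phi(a)+\Phi(2c).
\]
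Thus $\Phi(a)/a\le\Phi(2c)/c\le\Phi(R)/R$, that is, $a\le R$.
\end{proof}

Its second consequence is the continuity estimate. Together with Proposition~\ref{prop:modulus} and Lemma~\ref{lem:radius}, which supply $\delta_R$ and $R$, this proves Theorem~\ref{thm:bk}.

\begin{thm}\label{thm:uc}
Let $z\in X$ and $r>0$. Let $R>0$ be any number satisfying~\eqref{eq:radius}, and let $\delta_R$ be any modulus of uniform convexity of $\Phi\circ\|\cdot\|$ on $B(0,R)$. Then~\eqref{eq:main} holds for all $\eps>0$, $x,y\in B(z,r)$ and $\lam\in(0,1]$.
\end{thm}

\begin{proof}
Suppose that $\|x-y\|<\eps/2$ and $\|x_\lam-y_\lam\|\ge\eps$. Then $u:=x-x_\lam$ and $v:=y-y_\lam$ lie in $B(0,R)$ and $\|u-v\|\ge\eps/2$. Put
\[
 t:=\left\|\frac{u+v}2\right\|\le R,\qquad s:=t+\frac{\|x-y\|}2,\qquad M:=\frac{\Phi(\|u\|)+\Phi(\|v\|)}2.
\]
We have $M\le\Phi(s)$ by Lemma~\ref{lem:mid} with $\mu=\lam$, and also $M\le\Phi(R)$. Since $\Phi$ is $\phi(R)$-Lipschitz on $[0,R]$,
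\[
 \delta_R\left(\frac\eps2\right)\le M-\Phi(t)\le\Phi(\min\{s,R\})-\Phi(t)\le\phi(R)\frac{\|x-y\|}2.
\]
So $\|x-y\|\ge\frac2{\phi(R)}\delta_R\left(\frac\eps2\right)$, which proves~\eqref{eq:main}.
\end{proof}

The remaining remarks compare our constants with the known ones and are not part of the proof.

\begin{rem}
Theorem~\ref{thm:uc} allows every admissible $R$ and $\delta_R$, so it covers the particular ones constructed in~\cite{bk}. With~\eqref{eq:modulus}, the modulus of uniform continuity is
\[
 \min\left\{\frac\eps2,\ \frac2{\phi(R)}\,\delta_{\Phi,R}\left(\frac\eps4\,\delta_X\left(\frac\eps{2R}\right)\right)\right\},\qquad 0<\eps\le4R.
\]
Like the radius in \cite[Lemma 3.9]{bk}, the one in Lemma~\ref{lem:radius} depends only on $\Phi$, $r$ and $\|z-z_1\|$. We have not tried to minimize it. For $\Phi(t)=t^2/2$ it is $4r+4\|z-z_1\|$, whereas the bound in \cite[Section 4]{sipos26} amounts to $r+3\|z-z_1\|$.
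\end{rem}

\begin{rem}
Proposition~\ref{prop:modulus} also recovers the modulus of \cite[Proposition 3.2]{bk}. For $\eps\in(0,2R]$, that modulus is at most $\delta_{\Phi,R}(\tilde\eps)$, where
\[
 0<\tilde\eps\le\omega\left(\tfrac23\xi(\tau)\right),\qquad\tau:=\frac\eps4\,\delta_X\left(\frac\eps{2R}\right).
\]
Here $\xi$ and $\omega$ are two further positive moduli for $\Phi$. For $a,b\in[0,R]$ and $\theta>0$ they satisfy $\Phi(a)-\Phi(b)\ge\xi(\theta)$ if $a-b\ge\theta$, and $|\Phi(a)-\Phi(b)|<\theta$ if $|a-b|<\omega(\theta)$. Since $\Phi(\tau)-\Phi(0)\ge\xi(\tau)$, we must have $\tilde\eps\le\tau$. Hence Proposition~\ref{prop:modulus} applies with $\eps/2$ in place of $\eps$ and with $\sigma=\tilde\eps$, and nothing is lost by omitting $\xi$ and~$\omega$.
\end{rem}

\end{document}
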